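\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ae}{A^{\mathrm{e}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\bw}{{\textstyle\bigwedge\nolimits}}
\newcommand{\iso}{\stackrel{\simeq}{\rightarrow}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title[Rigidity via the Exterior Product]
{Rigidity for Enveloping Algebras via the Exterior Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

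\begin{document}

\begin{abstract}
Confirming a conjecture of Van den Bergh, Yekutieli showed that the
enveloping algebra of an $n$-dimensional Lie algebra $\g$ has rigid
dualizing complex $(\U(\g) \otimes \bw^{n} \g)[n]$. We give a short
proof, valid over every field. The exterior product identifies the
standard bimodule resolution of $\U(\g)$ with its own twisted dual.
Compatibility with the differentials follows from Cartan's formula
and the vanishing of $\bw^{n+1} \g$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Noncommutative Grothendieck duality rests on the notion of a
{\em dualizing complex} \cite{Ye1, YZ}. Fix a field $k$, over which
all unmarked tensor products are taken. Let $A$ be a noetherian
$k$-algebra with opposite $A^{\circ}$. By a bimodule we mean a left
module over $\Ae := A \otimes A^{\circ}$. A bounded complex of
bimodules $R$ is dualizing if
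\begin{enumerate}
\item[(i)] it has finite injective dimension over $A$ and over
$A^{\circ}$;
\item[(ii)] its cohomology is finitely generated over $A$ and over
$A^{\circ}$;
\item[(iii)] the canonical morphisms $A \to \RHom_{A}(R, R)$ and
$A \to \RHom_{A^{\circ}}(R, R)$ are isomorphisms.
\end{enumerate}
These conditions make $\RHom_{A}(-, R)$ a duality between the bounded
derived categories of finitely generated left and right modules.

The tensor product $M \otimes M'$ of two bimodules carries two
commuting bimodule structures. In the {\em outer} one,
$a \otimes b \in \Ae$ sends $m \otimes m'$ to $am \otimes m'b$. In the
{\em inner} one it sends $m \otimes m'$ to $mb \otimes am'$. Van den
Bergh calls a dualizing complex {\em rigid} when
\begin{equation} \label{eq:rigid}
R \cong \RHom_{\Ae}(A, R \otimes R)
\quad \text{in } \mathsf{D}(\Mod \Ae) .
\end{equation}
Here $\Hom$ is formed with the outer structure, and the inner
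structure makes the result a complex of bimodules. Any two rigid
dualizing complexes over $A$ are isomorphic (\cite{VdB1}
Proposition 8.2).

Our purpose is to give a simpler proof of the following theorem,
conjectured by Van den Bergh and proved by Yekutieli.

\begin{thm}[\cite{Ye2} Theorem 0.2] \label{thm:main}
Let $k$ be any field and $\g$ a Lie algebra over $k$ of finite
dimension $n$. Let $\g$ act on $\bw^{n} \g$ trivially on the left and
by the adjoint action on the right. Then
\[ R := \bigl( \U(\g) \otimes \bw^{n} \g \bigr)[n] \]
is the rigid dualizing complex of $\U(\g)$.
\end{thm}

The proof in \cite{Ye2} starts from the existence theory for rigid
dualizing complexes over filtered algebras. This gives $R$ up to an
unknown automorphism, which is then found using the trace morphism
for $\U(\g) \to \U(\g / [\g, \g])$. Chemla \cite{Ch} and
Lambre--Le Meur \cite{LL} treat the wider setting of Lie algebroids
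and Lie--Rinehart algebras. Brown and Zhang (\cite{BZ}
Proposition 4.5 and Section 6.3) use Hopf module theory to reduce the
problem to the right modules
$\operatorname{Ext}^{q}_{\U(\g)}(k, \U(\g))$, which must be determined
separately.

The most direct earlier argument we know is that of He, Van Oystaeyen
and Zhang (\cite{HVZ} Lemma 2.1 and Proposition 2.2), written for
deformations of Koszul algebras in characteristic $0$. They dualize
the standard bimodule resolution $K$ and then take three steps. A
spectral sequence compares the cohomology of the dual with the graded
case. Lemmas of Van den Bergh on filtered bimodules show that the top
cohomology is the algebra twisted by some automorphism. Finally the
last differential, written in coordinates, determines that
automorphism.

We use the same resolution, and replace these three steps by one
identity (Lemma \ref{lem:key}). It shows that the exterior product is
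an {\em isomorphism of complexes} from $K$ to its twisted dual. So
there is no further cohomology to compute and no automorphism to solve
for. The line $\bw^{n} \g$ occurs in the answer because it is where
the exterior product takes its values. Besides the uniqueness
statement above, we use only the Poincar\'e--Birkhoff--Witt (PBW)
theorem and the classical resolution $K$.

The ideas involved have well known sources. That the exterior product
matches Lie algebra chains with twisted cochains is the Poincar\'e
duality of Koszul \cite{Ko} and Hazewinkel \cite{Ha}. Lemma
\ref{lem:key} is a bimodule form of this duality, proved here from
scratch using H. Cartan's homotopy formula. Self-dual resolutions are
used to establish the Calabi--Yau property in \cite{Bo, BT}, and for
unimodular $\g$ a chain level duality serves this purpose in
\cite{CYZ}. What we contribute is the pairing \eqref{eq:pairing}, with
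values in the proposed dualizing bimodule, and the short
coordinate-free verification that it allows.

Section \ref{sec:proof} contains the whole proof. In Section
\ref{sec:comp} we read off an explicit rigidifying isomorphism and
duality for Hochschild cohomology.

\section{Proof of the Theorem} \label{sec:proof}

Put $A := \U(\g)$ and $\omega := A \otimes \bw^{n} \g$. For $x \in \g$
let $\ad_{x}$ be the derivation of the exterior algebra $\bw \g$ that
extends $[x, -]$. The bimodule structure on $\omega$ in Theorem
\ref{thm:main} is
\[ x \cdot (a \otimes v) = xa \otimes v , \qquad
(a \otimes v) \cdot x = ax \otimes v - a \otimes \ad_{x} v . \]
We identify $v \in \bw^{n} \g$ with $1 \otimes v \in \omega$. Then
\begin{equation} \label{eq:omega}
x \cdot v - v \cdot x = \ad_{x} v .
\end{equation}

Let $K_{p} := A \otimes \bw^{p} \g \otimes A$ be the free bimodule on
$\bw^{p} \g$, placed in cohomological degree $-p$. We write
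$a \cdot \alpha \cdot b$ for $a \otimes \alpha \otimes b$. If
$\alpha = x_{1} \wedge \cdots \wedge x_{p}$, let $\alpha_{i}$ and
$\alpha_{ij}$ be the products obtained by omitting the indicated
factors. The standard differential of $K$ is the bimodule map given by
\begin{equation} \label{eq:delta}
\delta \alpha =
\sum_{i} (-1)^{i+1} (x_{i} \cdot \alpha_{i} - \alpha_{i} \cdot x_{i})
+ \sum_{i < j} (-1)^{i+j} [x_{i}, x_{j}] \wedge \alpha_{ij} .
\end{equation}
The next result is classical (\cite{CE} Chapter XIII; see also
\cite{Ka}). We recall the usual proof for completeness.

\begin{prop} \label{prop:res}
With the multiplication map $K_{0} = A \otimes A \to A$ as
augmentation, $(K, \delta)$ is a free resolution of the bimodule $A$.
\end{prop}

\begin{proof}
The map $\xi : \g \to \Ae$, $\xi(x) := x \otimes 1 - 1 \otimes x$, is
a Lie homomorphism. Extending scalars along it turns the
Chevalley--Eilenberg complex $\U(\g) \otimes \bw \g$ into $K$. Hence
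$\delta^{2} = 0$, and clearly the augmentation kills $\delta K_{1}$.

Give $A$ the PBW filtration and put $\bw^{p} \g$ in filtration degree
$p$. The second sum in \eqref{eq:delta} lowers the filtration degree.
So the associated graded complex of $K \to A$ is the augmented Koszul
complex of the regular sequence $x_{i} \otimes 1 - 1 \otimes x_{i}$ in
the polynomial ring $\operatorname{S}(\g) \otimes \operatorname{S}(\g)$,
where $x_{i}$ runs over a basis of $\g$. That complex is exact. Since
the filtrations are exhaustive and bounded below, $K \to A$ is a
resolution.
\end{proof}

For $x \in \g$ define bimodule endomorphisms $\epsilon_{x}$ and
$L_{x}$ of $K$ by their values on $\alpha \in \bw \g$:
\[ \epsilon_{x} \alpha := x \wedge \alpha , \qquad
L_{x} \alpha := x \cdot \alpha - \alpha \cdot x - \ad_{x} \alpha . \]
When \eqref{eq:delta} is applied to $x \wedge \alpha$, the terms with
$i = 1$ add up to $L_{x} \alpha$, and the others add up to
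$-\epsilon_{x} \delta \alpha$. This is {\em Cartan's formula}
\begin{equation} \label{eq:cartan}
\delta \epsilon_{x} + \epsilon_{x} \delta = L_{x} .
\end{equation}

Let $\alpha \mapsto \bar{\alpha}$ be the linear map of $\bw \g$ that
reverses the order of the factors. It is a sign in each degree, so it
commutes with $\ad_{x}$. Define a $k$-bilinear pairing
$K \times K \to A \otimes \omega$ by
\begin{equation} \label{eq:pairing}
\pair{a \cdot \alpha \cdot b}{\, c \cdot \beta \cdot d} :=
cb \otimes \bigl( a \cdot (\bar{\alpha} \wedge \beta) \cdot d \bigr)
\end{equation}
when $\deg \alpha + \deg \beta = n$, and by $0$ in all other degrees.
It is $\Ae$-linear in the first variable for the inner structure of
$A \otimes \omega$, and in the second variable for the outer
structure. Therefore the identities below need only be checked on
homogeneous elements of $\bw \g$.

\begin{lem} \label{lem:key}
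For all $s, t \in K$ one has
$\pair{\delta s}{t} + \pair{s}{\delta t} = 0$.
\end{lem}

\begin{proof}
For $x \in \g$ we have
\begin{equation} \label{eq:adjoint}
\pair{\epsilon_{x} s}{t} = \pair{s}{\epsilon_{x} t} , \qquad
\pair{L_{x} s}{t} + \pair{s}{L_{x} t} = 0 .
\end{equation}
The first equation holds because
$\overline{x \wedge \alpha} = \bar{\alpha} \wedge x$. For the second,
take $\alpha, \beta$ of total degree $n$ and put
$v := \bar{\alpha} \wedge \beta$. Since $\ad_{x}$ is a derivation,
\[ \pair{L_{x} \alpha}{\beta} + \pair{\alpha}{L_{x} \beta} =
(1 \otimes x \cdot v - x \otimes v)
+ (x \otimes v - 1 \otimes v \cdot x) - 1 \otimes \ad_{x} v , \]
and this is $0$ by \eqref{eq:omega}.

Now let $D(s, t) := \pair{\delta s}{t} + \pair{s}{\delta t}$. By
\eqref{eq:cartan} and \eqref{eq:adjoint},
\[ D(\epsilon_{x} s, t) + D(s, \epsilon_{x} t)
= \pair{(\delta \epsilon_{x} + \epsilon_{x} \delta) s}{t}
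+ \pair{s}{(\epsilon_{x} \delta + \delta \epsilon_{x}) t} = 0 . \]
So the factors of $\alpha$ can be moved into the second variable one
at a time, giving
\[ D(\alpha, \beta) = \pm D(1, \bar{\alpha} \wedge \beta) . \]
If $\deg \alpha + \deg \beta = n + 1$ this vanishes, because
$\bw^{n+1} \g = 0$. In any other total degree both terms of
$D(\alpha, \beta)$ vanish by the definition of the pairing.
\end{proof}

We take the differential of a complex $\Hom_{\Ae}(K, M)[n]$ to be
$f \mapsto -f \circ \delta$. Other sign conventions give isomorphic
complexes.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
First we check that $R = \omega[n]$ is dualizing. The algebra $A$ is
noetherian by PBW. The resolution $K \to A$ splits as a complex of
right modules, so $K \otimes_{A} N$ is a free resolution of length at
most $n$ of any left module $N$. The same holds on the other side.
Thus $A$ has finite global dimension, and (i) follows. Since
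$x \mapsto \tr(\ad_{x}|_{\g})$ vanishes on brackets, the formula
$\gamma(x) := x - \tr(\ad_{x}|_{\g})$ defines an automorphism of $A$.
A basis vector of $\bw^{n} \g$ identifies $\omega$ with $A$, the right
action being twisted by $\gamma$. This gives (ii) and (iii).

Next we prove rigidity. By Lemma \ref{lem:key},
\begin{equation} \label{eq:Phi}
\Phi : K \to \Hom_{\Ae}(K, A \otimes \omega)[n] , \qquad
\Phi(s) := \pair{s}{-} ,
\end{equation}
is a homomorphism of complexes of bimodules. In degree $-p$ it is the
map
\begin{gather*}
A \otimes \bw^{p} \g \otimes A \to
A \otimes A \otimes \Hom_{k}(\bw^{n-p} \g, \bw^{n} \g) , \\
a \cdot \alpha \cdot b \mapsto
b \otimes a \otimes (\bar{\alpha} \wedge -) .
\end{gather*}
The exterior product is a perfect pairing, so $\Phi$ is an
isomorphism.

Apply $- \otimes_{A} \omega$ to $\Phi$. On the target the right action
is the inner one, namely right multiplication on the first factor of
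$A \otimes \omega$. Each $K_{p}$ is free of finite rank, so we obtain
an isomorphism of complexes of bimodules
\[ K \otimes_{A} \omega \iso
\Hom_{\Ae}(K, \omega \otimes \omega)[n] . \]
By Proposition \ref{prop:res} the right side represents
$\RHom_{\Ae}(A, \omega \otimes \omega)[n]$. The left side is a
resolution of $\omega$, since $\omega$ is a free left $A$-module.
Shifting by $n$ gives
\[ R = \omega[n] \cong \RHom_{\Ae}(A, \omega \otimes \omega)[2n]
\cong \RHom_{\Ae}(A, R \otimes R) , \]
which is \eqref{eq:rigid}.
\end{proof}

\section{Consequences and Remarks} \label{sec:comp}

We keep the notation of Section \ref{sec:proof}. A canonical choice of
the isomorphism \eqref{eq:rigid} is sketched in \cite{Ye2} Remark 2.8,
by way of a spectral sequence. The map $\Phi$ involves no choice of
basis, and it yields a closed formula for such an isomorphism.

\begin{cor}
Send $w \in \omega$ to the class of the cochain
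$\bw^{n} \g \to \omega \otimes \omega$, $v \mapsto w \otimes v$. This
is a bimodule isomorphism
$\omega \iso \operatorname{Ext}^{n}_{\Ae}(A, \omega \otimes \omega)$.
\end{cor}

\begin{proof}
The element $1 \otimes w \in K_{0} \otimes_{A} \omega$ lifts $w$, and
$\Phi \otimes_{A} \omega$ carries it to the stated cochain.
\end{proof}

The duality between Hochschild homology and cohomology (\cite{VdB2};
\cite{Ye2} Corollary 2.4) also comes from an isomorphism of complexes.

\begin{cor}
For every bimodule $N$ and every $q$ there is an isomorphism, natural
in $N$,
\[ \operatorname{H}_{n-q}(A, N) \cong
\operatorname{H}^{q}(A, N \otimes_{A} \omega) . \]
\end{cor}

\begin{proof}
Apply $N \otimes_{\Ae} -$ to \eqref{eq:Phi}. For the inner structure
one has $N \otimes_{\Ae} (A \otimes \omega) \cong N \otimes_{A} \omega$.
Hence
$N \otimes_{\Ae} K \cong \Hom_{\Ae}(K, N \otimes_{A} \omega)[n]$, and
we take cohomology in degree $q - n$.
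\end{proof}

\begin{exa}
Suppose $\g$ has basis $x, y$ with $[x, y] = y$, as in \cite{Ye2}
Example 2.5, and let $v := x \wedge y$. Then \eqref{eq:omega} reads
$v \cdot x = (x - 1) \cdot v$ and $v \cdot y = y \cdot v$. The element
$y \in A$ obeys the same rules, so $v \mapsto y$ identifies $\omega$
with the two-sided ideal $Ay$.
\end{exa}

\begin{rem}
The proof uses neither the coproduct nor the counit of $\U(\g)$. Let
$f : \bw^{2} \g \to k$ be a $2$-cocycle, and let $A$ be the algebra
generated by the vector space $\g$ with relations
$xy - yx = [x, y] + f(x, y)$. Sridharan \cite{Sr} proved that
$\operatorname{gr} A = \operatorname{S}(\g)$. The constants $f(x, y)$
cancel in $[\xi(x), \xi(y)]$, so $\xi$ is still a Lie homomorphism.
Also $\gamma$ still preserves the relations, so $\omega$ is defined.
Section \ref{sec:proof} therefore applies unchanged, and
$(A \otimes \bw^{n} \g)[n]$ is the rigid dualizing complex of $A$. For
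instance the $m$-th Weyl algebra has rigid dualizing complex $A[2m]$
over any field. For characteristic $0$ compare \cite{HVZ}
Proposition 2.2 and \cite{Ye2} Theorem 2.6.
\end{rem}

\end{document}
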